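\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\avg}{avg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Deterministic Quasi-Polynomial Approximation Scheme for Hypergraph Unreliability via ``Naive'' Derandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Derandomizing hypergraph unreliability}
\institute{}
\maketitle

\begin{abstract}
The unreliability of a hypergraph is the probability that it becomes disconnected when its hyperedges fail independently. The known approximation schemes for this quantity are randomized. We show that their randomness can be replaced by the output of the Nisan--Wigderson generator, although connectivity cannot be tested by the circuits that this generator fools.

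Namely, we give a deterministic algorithm that approximates unreliability within a factor $1\pm\eps$ in time $\exp(\eps^{-1}\polylog(N/\eps))$, where $N$ is the input length. The sizes of the hyperedges and their failure probabilities are arbitrary, and the answer may be exponentially small. We also obtain a pseudo-random generator with seed length $\eps^{-1}\polylog(N/\eps)$ that fools hypergraph connectivity. Both results rest on a structural fact: when a hypergraph becomes disconnected, usually some cut of small weight has failed.
\end{abstract}

\section{Introduction}
Many probabilities that are hard to compute exactly are easy to estimate by random experiments. If the event in question is recognized by a small constant-depth circuit, then a pseudo-random generator turns the experiments into a deterministic quasi-polynomial algorithm. This is how satisfying assignments of DNF formulas are counted. Global properties of networks seem to be out of reach of this method, since already connectivity has no such circuits~\cite{fss}.

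Musatov~\cite{musatov} met a similar obstacle in space-bounded Kolmogorov complexity, where no small circuit was known for the extractor property. He replaced it by a weaker property that concerns only ``relevant'' sets, suffices for the application, and can be tested in constant depth. He then substituted the output of the Nisan--Wigderson generator for the random object and went through all seeds. He called this ``naive derandomization''. Romashchenko~\cite{romash} applied the same idea to bit-probe schemes.

We apply it to network unreliability. Karger~\cite{karger} gave a randomized approximation scheme for graphs and derandomized it when the unreliability is sufficiently small. For hypergraphs, Cen, Li and Panigrahi~\cite{clp} gave a randomized quasi-polynomial scheme, and Zheng~\cite{zheng} recently gave a randomized polynomial one. To our knowledge, no deterministic scheme for hypergraphs was known, even with subexponential running time. We give one that runs in quasi-polynomial time for every fixed $\eps$, and also for $\eps=1/\polylog N$.

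Our relevant sets are the cuts of small weight, and the weaker property is that none of them fails. Most of the work goes into showing that this property is nearly equivalent to connectivity. A union bound over the other cuts does not show this, since a hypergraph may have exponentially many cuts of almost minimum weight.

Section~\ref{pre} contains the definitions and the results that we quote. In Sect.~\ref{main} we prove the structural facts, carry out the derandomization, and state and prove the main theorem.

\section{Preliminaries}\label{pre}
\subsection{Hypergraphs and unreliability}
A hypergraph $H=(V,E)$ has $n$ vertices and $m$ hyperedges, which are subsets of $V$, possibly repeated. To \emph{contract} a hyperedge is to merge its vertices. Hyperedges with fewer than two vertices are always discarded. For $\emptyset\ne C\subsetneq V$, the \emph{cut} $\partial C$ is the set of hyperedges meeting both $C$ and $V\setminus C$.

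Each hyperedge $e$ fails independently with probability $p_e$ and is \emph{present} otherwise. We assume that $0<p_e<1$, since the other hyperedges can be contracted or deleted. The \emph{weight} of $e$ is $w_e=\ln(1/p_e)$, and $w(A)=\sum_{e\in A}w_e$. A cut \emph{fails} if all its hyperedges do. The \emph{unreliability} $U(H)$ is the probability that some cut fails, that is, that the present hyperedges do not connect $V$.

Let $c(H)$ be the minimum weight of a cut. For rational weights it can be found in deterministic polynomial time~\cite{queyranne}. Considering a minimum cut alone gives
\begin{equation}\label{lower}
U(H)\ge e^{-c(H)}.
\end{equation}

\subsection{Poisson arrivals}
Attach to each hyperedge $e$ an independent Poisson process of rate $w_e$ on $[0,1]$. Its points $(e,t)$ are called \emph{arrivals}, and $e$ is present if it has an arrival. Let $X$ be the set of all arrivals and $\Lambda$ its intensity measure. We write $\omega=\omega(X)$ for the least weight of a failed cut, with $\omega=\infty$ if no cut fails. Thus $U(H)=\prob\{\omega<\infty\}$.

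If $w=w'+w''$, then the present set for $w$ is distributed as the union of independent present sets for $w'$ and $w''$. We also use the Mecke formula~\cite[Ch.~4]{lp}: for every measurable $g\ge0$ and every $r\ge1$,
\begin{equation}\label{mecke}
\E\sum_{\Gamma\subset X,\ |\Gamma|=r}g(\Gamma,X\setminus\Gamma)
=\frac1{r!}\int\E\, g(\{x_1,\dots,x_r\},X)\,d\Lambda(x_1)\cdots d\Lambda(x_r).
\end{equation}

\subsection{Nisan--Wigderson generators}
\begin{theorem}[\cite{nisan,nw}]\label{nw}
For every constant $d$ there are functions $G_M\colon\{0,1\}^l\to\{0,1\}^M$ with $l=O(\log^{2d+6}M)$, computable in time $\poly(M)$, with the following property. For all large $M$, every circuit of depth $d$ and size at most $M$ accepts $G_M(x)$, for uniform $x$, with probability within $1/M$ of its acceptance probability on a uniform input.
\end{theorem}

We use this theorem in the following form. Here and below, a list is computed in time polynomial in its stated length bound and in the input length.

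\begin{lemma}\label{principle}
Given rational weights $(v_e)_{e\in E}$, an integer $T$ and $\delta>0$, one can compute a list $\Z$ of $2^{\polylog(mT/\delta)}$ subsets of $E$ with the following property. For every DNF with at most $T$ terms in the variables ``$e$ is present'', the fraction of $\Z$ satisfying it is within $\delta$ of its probability under the weights $v$.
\end{lemma}
\begin{proof}
Round every probability $e^{-v_e}$ to a multiple of $2^{-r}$, where $r=\lceil\log_2(2m/\delta)\rceil$. This changes the distribution by at most $\delta/2$ in total variation. Each literal is now a function of $r$ uniform bits, hence a CNF with at most $2^r$ clauses. The DNF becomes a depth-3 circuit of size $\poly(mT/\delta)$. Apply Theorem~\ref{nw} and list the sets produced by all seeds.
\qed
\end{proof}

\section{Hypergraph unreliability}\label{main}
\subsection{Subject overview}
Computing $U(H)$ exactly is \#P-hard already for graphs~\cite{provan}. The basic approximation result is the following.

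\begin{theorem}[\cite{karger}]
For graphs, a randomized algorithm approximates $U(H)$ within a factor $1\pm\eps$ in time polynomial in the input length and in $1/\eps$.
\end{theorem}

This algorithm has two cases. If the unreliability is below a certain negative power of $n$, then only the cuts of nearly minimum weight matter. A graph has polynomially many of them, and the problem reduces to DNF counting. This case has a deterministic version~\cite{karger}. Otherwise the algorithm simulates the failures directly.

For hypergraphs, listing the cuts of nearly minimum weight is impossible. For example, take one hyperedge of weight $1$ containing all vertices, and add a complete graph of tiny total weight. Then all cuts have almost the same weight. The schemes of~\cite{clp,zheng} overcome this difficulty with the help of randomness.

The hypergraph problem also contains counting for monotone DNF. Take a root and one vertex for each term. For each variable take a hyperedge consisting of the root and the terms in which that variable occurs, and let it fail when the variable is true. The hypergraph is disconnected exactly when the formula is satisfied. The deterministic algorithms of~\cite{nisan,lv,gmr} take superpolynomial time already in this special case.

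\subsection{Proof overview}
For a threshold $W$, call a cut \emph{light} if its weight is at most $W$. In Sect.~\ref{sect-light} we show that disconnection without a failed light cut is rare compared with $U(H)$, for a threshold polynomial in $c(H)$, $\log N$ and $1/\eps$. In Sect.~\ref{sect-large} we make the threshold linear in $c(H)$. There we treat large hyperedges separately, as is done in~\cite{gkp,clp}.

In Sect.~\ref{sect-derandom} we bring in the generator. There may be too many light cuts for a circuit to check them all. We therefore divide the weights into slices so thin that a given light cut usually has no present hyperedge in a given slice. Once the other slices are fixed, the failure of a light cut is approximated from both sides by small DNFs. So the slices can be made pseudo-random one at a time, a strategy that goes back to Ajtai and Wigderson~\cite{aw}.

If $c(H)$ is small, there are few slices and this finishes the job. If it is large, a few slices reduce the problem to hypergraphs for which the bound on the minimum cut is halved. In Sect.~\ref{sect-proof} we iterate this reduction.

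\subsection{Light cuts}\label{sect-light}
Fix $H$ and a threshold $W$, and write $U=U(H)$. The \emph{trace} of a cut is the set of arrivals of its hyperedges. A \emph{minimal trace} is an inclusion-minimal member of the family of traces of light cuts. If $\omega>W$, then all these traces are nonempty. The next lemma is an encoding argument in the spirit of the minimum fragments of Park and Pham~\cite{pp}.

\begin{lemma}\label{traces}
For $0<s\le1$, the expected number of nonempty minimal traces lying entirely in the time interval $(1-s,1]$ is at most $e^{sW}U$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be such a trace. Some light cut fails in $X'=X\setminus\Gamma$. Let $A(X')$ be the first one in a fixed order of cuts. Its trace in $X$ is contained in $\Gamma$, and so equals $\Gamma$ by minimality. Hence $\Gamma\subset A(X')\times(1-s,1]$. This set is determined by $X'$ and has intensity at most $sW$. By~\eqref{mecke}, the expected number of such $\Gamma$ with $r$ elements is at most $\prob\{\omega\le W\}(sW)^r/r!$. Sum over $r\ge1$.
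\qed
\end{proof}

A \emph{piece} at time $t$ is a connected component formed by the arrivals up to time $t$. For a piece $C\ne V$, let $X^{C,t}$ be obtained from $X$ by removing all arrivals after time $t$ whose hyperedges meet $C$. Call $C$ \emph{free} at time $t$ if no light cut fails in $X^{C,t}$. The piece $V$ is never called free.

Being free depends on the future, but not on the future arrivals that meet $C$. Also, $\partial C$ fails in $X^{C,t}$, so a free piece has $w(\partial C)>W$. Let $F(t)$ be the number of free pieces at time $t$, and put $Y_W(s)=\E F(1-s)$. Raising $W$ can only decrease $Y_W(s)$.

\begin{lemma}\label{free}
For $0\le s'<s\le1$ we have
$$Y_W(s')\le e^{-W(s-s')/2}\,Y_W(s)+e^{sW}U.$$
\end{lemma}
\begin{proof}
The value $F$ changes only at an arrival $(e,t)$ that merges pieces $C_1,\dots,C_r$, $r\ge2$, into one piece $C$. The other pieces keep their status. Let $j$ be the number of the $C_i$ that are free just before time $t$, and put $j=0$ for an arrival that merges nothing. Call the arrival \emph{creating} if $C$ is free but some $C_i$ was not.

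At a non-creating merge, either $C$ is not free and $F$ changes by $-j$, or $j=r\ge2$ and $F$ changes by $1-j$. In both cases the change is at most $-j/2$. At a creating arrival it is at most $1-j/2$.

First we count the creating arrivals. Let $(e,t)$ be one, and let $C_i$ not be free just before $t$. Then the trace of some light cut consists only of arrivals that meet $C_i$ and occur at time $t$ or later. Take a minimal trace $\Gamma$ inside it. Since $C$ is free, $\Gamma$ contains an arrival of $X^{C,t}$, and this can only be $(e,t)$. So $(e,t)$ is the earliest element of a minimal trace. By Lemma~\ref{traces}, the expected number of creating arrivals in $(1-s,1]$ is at most $e^{sW}U$.

Next we count the losses. If $e\in\partial C_i$, then adding $(e,t)$ to $X$ does not affect whether $C_i$ is free just before $t$. So~\eqref{mecke} with $r=1$ gives, for $I=(1-s,1-s']$,
$$
\E\sum_{(e,t)\in X,\ t\in I}e^{Wt/2}j
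=\int_I e^{Wt/2}\,\E\sum_{C'\text{ free at }t}w(\partial C')\,dt
\ \ge\ W\int_I e^{Wt/2}\,\E F(t)\,dt.
$$
Now consider the process $e^{Wt/2}F(t)$ on $I$. Between arrivals it grows at rate $(W/2)e^{Wt/2}F(t)$. By the last inequality, the terms $-j/2$ cancel this growth in expectation. Only the creating arrivals remain, so
$$e^{W(1-s')/2}Y_W(s')\le e^{W(1-s)/2}Y_W(s)+e^{W(1-s')/2}e^{sW}U.$$
This is the claim.
\qed
\end{proof}

No single choice of $W$ makes both terms in Lemma~\ref{free} small. We therefore apply it repeatedly, with growing thresholds on shrinking intervals.

\begin{lemma}\label{tail}
Let $0<u\le1$ satisfy $U\le u$, let $0<\beta<1$, and put $\ell=4+\lceil\ln((m+1)n/u)\rceil$. Then for every $W\ge1100\,\ell^5/\beta$,
$$\prob\{W<\omega<\infty\}\le\beta u.$$
\end{lemma}
\begin{proof}
For $a=\ell,\ell-1,\dots,4$ put $s_a=\binom a4/\binom\ell4$ and $W_a=a/s_a$. For $a\ge5$ we have $W_{a-1}>W_a$ and $W_a(s_a-s_{a-1})=4$. We claim that $Y_{W_a}(s_a)\le e^{a+2}u$. For $a=\ell$ this holds because there are at most $n$ pieces. The step from $a$ to $a-1$ follows from Lemma~\ref{free}:
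$$Y_{W_{a-1}}(s_{a-1})\le Y_{W_a}(s_{a-1})\le e^{-2}e^{a+2}u+e^au\le e^{a+1}u.$$

From now on, light cuts and free pieces refer to the threshold $W_4$, which is at most $W$. Put $s=s_4\ge\ell^{-4}$. Call the arrivals after time $1-s$ \emph{late}, and the others \emph{early}. Let $F=F(1-s)$, and let $T$ contain one arrival from each nonempty minimal trace that consists of late arrivals. We have $\E F\le e^6u$, and $\E|T|\le e^4u$ by Lemma~\ref{traces}. Thus $\E(F+2|T|)\le520u$. By Markov's inequality, for $Q=\lceil1040/\beta\rceil$,
$$\prob\{F+2|T|>Q\}\le\beta u/2.$$

Suppose that $W<\omega<\infty$ and $F+2|T|\le Q$. If a piece $C$ at time $1-s$ is not free, then some minimal trace consists of late arrivals meeting $C$. So an arrival of $T$ meets $C$. It follows that the early arrivals together with $T$ leave at most $F+|T|$ components. At most $F+|T|$ further arrivals then produce the final components. Hence the final components are generated by the early arrivals and at most $Q$ additional hyperedges.

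Condition on the early arrivals. We have shown that the final component of a fixed vertex lies in a fixed collection of at most $(m+1)^Q$ sets. Its cut has weight greater than $W$ and no late arrival. The probability that this happens for some set in the collection is at most
$$(m+1)^Qe^{-sW}\le e^{1041\ell/\beta-1100\ell/\beta}\le\beta u/2.$$
Adding the two bounds proves the lemma.
\qed
\end{proof}

\subsection{Large minimum cuts}\label{sect-large}
Let the integer $N\ge2$ bound the number of vertices, the number of hyperedges and the total weight of every hypergraph below. Fix $0<\beta<1/2$ and put
$$c_0=\lceil300\ln(N/\beta)\rceil,\qquad c_i=2^ic_0,\qquad K=\lceil40000\,c_0^4/\beta\rceil,\qquad k=8K.$$
In a hypergraph with $\nu$ vertices, call a hyperedge \emph{large} if it has more than $\nu/k$ vertices. To \emph{test} a hyperedge of current weight $r$ is to delete it with probability $e^{-r}$ and to contract it otherwise.

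\begin{lemma}\label{tests}
Consider a random procedure that tests large hyperedges and, between tests, contracts hyperedges and lowers weights. At most $2k\ln N$ tests end in a contraction. Suppose also that every tested hyperedge retains at least $2/3$ of its initial weight. Then for each $i\ge0$, the total initial weight of the hyperedges deleted by tests exceeds $Kc_i/4$ with probability at most $\frac\beta2e^{-c_i}$.
\end{lemma}
\begin{proof}
Contracting a large hyperedge $e$ removes $|e|-1\ge|e|/2>\nu/(2k)$ vertices. This proves the first claim.

Let $D$ be the sum of the weights that the deleted hyperedges had when tested, and let $j$ be the number of tests that ended in a contraction. Then $e^{D/2}2^{-j}$ is a supermartingale, because $e^{-r/2}+(1-e^{-r})/2\le1$. The event in question implies $D>Kc_i/6$. So its probability is at most $2^{2k\ln N}e^{-Kc_i/12}\le e^{-Kc_i/24}\le\frac\beta2e^{-c_i}$.
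\qed
\end{proof}

\begin{lemma}\label{linear}
If $c(H)\le c_i$, then $\prob\{Kc_i<\omega<\infty\}\le(i+1)\beta\,U(H)$.
\end{lemma}
\begin{proof}
For $i=0$ apply Lemma~\ref{tail} with $u=U(H)$. By~\eqref{lower} we have $\ell\le2c_0$, so the threshold $Kc_0$ is large enough.

Let $i\ge1$. We reveal $X$ gradually, starting at time $t=0$. Whenever the current hypergraph has a large hyperedge, we test it by looking at whether it has an arrival in $(t,1]$. Otherwise we let time run and contract the arriving hyperedges. We stop as soon as one vertex is left, or the current hypergraph has a cut of $w$-weight at most $c_{i-1}$, or $t=1/3$.

While time runs, each of the $\nu$ current vertices has a cut of weight greater than $c_{i-1}$, so $\sum_ew_e|e|\ge\nu c_{i-1}$. Since $|e|\le\nu/k$, an arrival of $e$ multiplies $\nu^k$ by at most
$$\Bigl(1-\frac{|e|}{2\nu}\Bigr)^k\le1-\frac{k|e|}{4\nu}.$$
Tests do not increase $\nu$. Hence $\nu^ke^{kc_{i-1}t/4}$ is a supermartingale until we stop, and we reach $t=1/3$ with probability at most
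$$N^ke^{-kc_{i-1}/12}\le e^{-Kc_i/6}\le\tfrac\beta2e^{-c_i}.$$
By Lemma~\ref{tests}, the deleted $w$-weight exceeds $Kc_i/4$ with probability at most $\frac\beta2e^{-c_i}$ as well. By~\eqref{lower}, these two events together have probability at most $\beta U(H)$.

Suppose that neither occurs and that at least two vertices are left. The unrevealed arrivals define the failure experiment for a hypergraph $G$ with weights $(1-t)w$ and $c(G)\le c_{i-1}$. A failed cut of $G$ of weight at most $Kc_{i-1}$ gives a failed cut of $H$ of weight at most
\begin{equation}\label{lift}
\tfrac32Kc_{i-1}+\tfrac14Kc_i=Kc_i.
\end{equation}
By induction, the conditional probability of $Kc_i<\omega<\infty$ is at most $i\beta U(G)$. Here $U(G)$ is the conditional probability that $H$ is disconnected. Averaging therefore contributes at most $i\beta U(H)$.
\qed
\end{proof}

\subsection{Derandomization}\label{sect-derandom}
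For a family $\F$ of subsets of $E$, let $f_\F(Z)=1$ if $Z$ is disjoint from some member of $\F$, and $f_\F(Z)=0$ otherwise. The next lemma supplies the circuits. Its proof uses the canonical decision tree familiar from the switching lemma~\cite{hastad}. The size of $\F$ plays no role.

\begin{lemma}\label{slice}
Given rational weights $v$ and $\delta>0$, one can compute a list $\Z(v,\delta)$ of $2^{\polylog(m/\delta)}$ subsets of $E$ with the following property. Suppose that $\F$ has a single member, or that $v(A)\le1/2$ for all $A\in\F$. Then the average of $f_\F$ over the list is within $\delta$ of its expectation under the weights $v$.
\end{lemma}
\begin{proof}
Put $q=\lceil\log_2(2/\delta)\rceil$ and take the list from Lemma~\ref{principle} with $T=(m+1)^q$ and error $\delta/2$. A single member gives a DNF with one term, so consider the second case.

Evaluate $f_\F$ in rounds. In each round take the first member of $\F$ that contains no hyperedge already known to be present. If there is none, output $0$. Otherwise examine its unexamined hyperedges one by one until a present one is found, and go to the next round. If none is found, output $1$. Give up after $q$ present hyperedges have been found.

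Whatever happened earlier, a round finds a present hyperedge with probability at most $1-e^{-1/2}<1/2$. So we give up with probability at most $\delta/2$. A run is determined by the sequence of hyperedges found, so there are at most $T$ runs, each described by a conjunction of literals. Replacing ``give up'' by $0$ and by $1$ yields DNFs $f^-\le f_\F\le f^+$ with at most $T$ terms and $\E(f^+-f^-)\le\delta/2$. Apply Lemma~\ref{principle} to both.
\qed
\end{proof}

For a fixed set $Y$, the function $Z\mapsto f_\F(Y\cup Z)$ equals $f_{\F'}$ for a subfamily $\F'\subset\F$. Thus, in a union of independent present sets, any slice that satisfies the hypothesis of the lemma can be replaced by a random member of the list. Each replacement changes $\E f_\F$ by at most $\delta$.

Let $\F$ be a family of cuts of $H$, and let $G$ be obtained from $H$ by contracting, deleting and lowering weights. We write $U_\F(G)$ for the probability that some member of $\F$ contains neither a contracted hyperedge nor a present hyperedge of $G$. A member with no contracted hyperedge induces a cut of $G$, so $U_\F(G)\le U(G)$.

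We first obtain the generator for connectivity.

\begin{theorem}\label{prg}
Given $\eps>0$ and $m\le N$ rational weights with sum at most $N$, one can compute a list of $\exp(\eps^{-1}\polylog(N/\eps))$ subsets of $\{1,\dots,m\}$ with the following property. For every hypergraph $H$ on at most $N$ vertices whose hyperedges have these weights, the fraction of the list that does not connect $H$ is within $\eps$ of $U(H)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{tail} with $u=1$, there is an integer $W=O(\beta^{-1}\log^5N)$ such that $\prob\{W<\omega<\infty\}\le\beta$ for all our hypergraphs. We perform $J=\lceil\log_2(N/\beta)\rceil$ rounds. In a round with current weights $v$, we contract $2W$ independent random members of $\Z(v/(4W),\beta/(2W))$ and replace $v$ by $v/2$.

Let $\F$ consist of the cuts of $v$-weight at most $2W$ at the start of a round. Both before and after the round, $U$ and $U_\F$ differ by at most $\beta$ for the current hypergraph. Truly random slices would preserve the expectation of $U_\F$, and by Lemma~\ref{slice} ours change it by at most $\beta$. So a round changes the expectation of $U$ by at most $3\beta$.

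At the end the total weight is at most $\beta$, so $U$ is within $\beta$ of the indicator that more than one vertex is left. List the union of the contracted sets for every sequence of choices. This list depends only on $N$, $\beta$ and the weights. Its error is at most $(3J+1)\beta$, which is at most $\eps$ for a suitable $\beta=\Omega(\eps/\log(N/\eps))$.
\qed
\end{proof}

An additive error is of no use when $U(H)$ is small. The next two lemmas give relative errors.

\begin{lemma}\label{base}
If $c(H)\le c_0$, then $U(H)$ can be approximated deterministically within a factor $1\pm2\beta$ by $\exp(\beta^{-1}\polylog(N/\beta))$ minimum cut computations.
\end{lemma}
\begin{proof}
Let $\F$ consist of the cuts of weight at most $Kc_0$. Split $w$ into $q=2Kc_0$ equal slices. Average $f_\F(Z_1\cup\dots\cup Z_q)$ over all $q$-tuples from $\Z(w/q,\beta e^{-c_0}/q)$. Each value is found by contracting the union and computing a minimum cut. By Lemma~\ref{slice}, the average is within $\beta e^{-c_0}\le\beta U(H)$ of $U_\F(H)$. By Lemma~\ref{linear}, $U_\F(H)$ is within $\beta U(H)$ of $U(H)$.
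\qed
\end{proof}

\begin{lemma}\label{halving}
Let $1\le i\le1/(2\beta)$ and $c(H)\le c_i$. One can compute a list of $\exp(\beta^{-1}\polylog(N/\beta))$ pairs $(\alpha,G)$, with $\alpha>0$ and $c(G)\le c_{i-1}$, such that
$$\Bigl|\sum\alpha\,U(G)-U(H)\Bigr|\le(2i+5)\beta\,U(H).$$
Each $G$ is obtained from $H$ by contracting, deleting and lowering weights.
\end{lemma}
\begin{proof}
Put $W=Kc_i$, $\eta=1/(2W)$, $S=\lceil80K\ln(N/\beta)\rceil$ and $\delta=\beta/(4S)$. We grow a tree of pairs from the root $(1,H)$. To a pair $(\alpha,G)$ with weights $v$ we apply the first applicable rule.
\begin{enumerate}
\item If $G$ has one vertex, or the hyperedges deleted by rule~3 have total initial weight greater than $W/4$, drop the pair.
\item If $c(G)\le c_{i-1}$, output the pair.
\item If $G$ has a large hyperedge $e$, make two children. In one, $e$ is deleted and the coefficient is $\alpha e^{-v_e}$. In the other, $e$ is contracted and the coefficient is $\alpha(1-e^{-v_e})$.
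\item If rule~5 has been used $S$ times on the path from the root, drop the pair.
\item Make a child $(\alpha/|\Z|,G_Z)$ for each $Z$ in $\Z=\Z(\eta v,\delta)$. Here $G_Z$ is obtained by contracting $Z$ and has weights $(1-\eta)v$.
\end{enumerate}
A leaf is determined by at most $S$ list members and, by Lemma~\ref{tests}, at most $2k\ln N$ hyperedges contracted in rule~3. This gives the size bound. Since $S\eta\le1/3$, all weights remain at least $2/3$ of their initial values.

Let $\F$ consist of the cuts of $H$ of weight at most $W$. This family stays fixed throughout the tree. We follow the sum of $\alpha U_\F(G)$, which rule~3 preserves exactly.

\emph{Rule 5 nearly preserves the sum.} Let $f$ be the function $f_{\F'}$ for the family $\F'$ of cuts of $G$ induced by $\F$. Let $Y$ be a random present set for the weights $(1-\eta)v$. Then $U_\F(G_Z)=\E_Yf(Y\cup Z)$, and for a truly random slice $Z$ the mean of this quantity is $U_\F(G)$.

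If $f(Y)=0$, then $f(Y\cup Z)=0$ for all $Z$. So by Lemma~\ref{slice} the error of rule~5 is at most $\delta\prob\{f(Y)=1\}$. If $f(Y)=1$, then $Y$ misses some $A\in\F'$, and a truly random slice also misses $A$ with probability at least $e^{-1/2}$. Hence $\prob\{f(Y)=1\}\le2U_\F(G)$, and
\begin{equation}\label{preserve}
\bigl|\avg_ZU_\F(G_Z)-U_\F(G)\bigr|\le2\delta\,U_\F(G).
\end{equation}

\emph{Rule 5 makes progress.} Let $\nu$ and $\nu_Z$ be the numbers of vertices of $G$ and $G_Z$. Fix $Y$ with $f(Y)=1$, and fix $A$ as above. There are no large hyperedges, so
$$\sum_xv(A\cap\partial\{x\})\le W\nu/k=\nu c_{i-1}/4.$$
Since $c(G)>c_{i-1}$, at least half of the vertices $x$ satisfy $v(\partial\{x\}\setminus A)\ge c_{i-1}/2$. For each such $x$, a truly random slice misses $A$ and hits $\partial\{x\}$ with probability at least $e^{-1/2}(1-e^{-1/(8K)})\ge1/(15K)$.

This probability is the difference between the probabilities of missing $A$ and of missing $A\cup\partial\{x\}$. By Lemma~\ref{slice}, the corresponding fraction of $\Z$ is at least $1/(15K)-2\delta\ge1/(20K)$. Moreover, $\nu-\nu_Z$ is at least half the number of vertices met by $Z$. Therefore
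$$\avg_Z\,(\nu-\nu_Z)f(Y\cup Z)\ \ge\ \frac\nu{80K}\ \ge\ \frac\nu{80K}\avg_Zf(Y\cup Z).$$
The inequality between the outer terms is trivial when $f(Y)=0$. Averaging over $Y$ and using~\eqref{preserve}, we get
\begin{equation}\label{progress}
\avg_Z\,\nu_ZU_\F(G_Z)\le\Bigl(1-\frac1{80K}\Bigr)(1+2\delta)\,\nu\,U_\F(G).
\end{equation}

\emph{The total error.} By~\eqref{preserve}, the sum of $\alpha U_\F(G)$ over all leaves, dropped or not, is within a factor $1\pm\beta$ of $U_\F(H)$. By Lemma~\ref{linear},
$$(1-(i+1)\beta)U(H)\le U_\F(H)\le U(H).$$

The coefficients of the leaves are the outcome probabilities of a procedure as in Lemma~\ref{tests}, and a one-vertex hypergraph contributes zero. So rule~1 drops at most $\frac\beta2e^{-c_i}\le\beta U(H)$ from the sum. Rule~3 does not increase the sum of $\alpha\nu U_\F(G)$. So by~\eqref{progress}, rule~4 drops at most
$$Ne^{-S/(80K)}(1+\beta)U(H)\le2\beta U(H).$$

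Finally, let $(\alpha,G)$ be an output pair. By~\eqref{lift}, every cut of $G$ of weight at most $Kc_{i-1}$ is induced by a member of $\F$. Lemma~\ref{linear} then gives $(1-i\beta)U(G)\le U_\F(G)\le U(G)$. Altogether, the sum of $\alpha U(G)$ over the output pairs lies between $(1-(i+5)\beta)U(H)$ and $\frac{1+\beta}{1-i\beta}U(H)\le(1+(2i+2)\beta)U(H)$.
\qed
\end{proof}

\subsection{Proof of the theorem}\label{sect-proof}
We can now state and prove the main result.

\begin{theorem}\label{main-theorem}
There is a deterministic algorithm that, given a hypergraph $H$ with rational failure probabilities and a number $\eps\in(0,1)$, outputs $\widetilde U$ with
$$(1-\eps)U(H)\le\widetilde U\le(1+\eps)U(H).$$
It runs in time $\exp(\eps^{-1}\polylog(N/\eps))$, where $N$ is the input length.
\end{theorem}
\begin{proof}
A one-vertex hypergraph has $U(H)=0$, so assume that $n\ge2$. Replace the weights by rationals of polynomial length so that every $p_e$ and every $1-p_e$ changes by a factor within $1\pm\eps/(10m)$. The probability of each outcome, and hence $U(H)$, changes by a factor within $1\pm\eps/8$. After enlarging $N$ by a constant factor, we may assume that it bounds $n$, $m$ and the total weight.

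Put $I=\lceil\log_2N\rceil$, so that $c(H)\le c_I$, and put $\beta=\eps/(100I^2)$. Apply Lemma~\ref{halving} to $H$ with $i=I$, then to each resulting hypergraph with $i=I-1$, and so on down to $i=1$. Multiply the coefficients along the way. Estimate the unreliability of each final hypergraph by Lemma~\ref{base}, and output the weighted sum.

All terms are nonnegative, so the approximation factors of the levels multiply. The sum of their relative errors is
$$2\beta+\sum_{i=1}^I(2i+5)\beta\le\eps/10.$$
The weights remain rational. The factors $e^{-v_e}$ and $1-e^{-v_e}$ in rule~3 are computed with relative error $\eps/(10m)$, which suffices because each hyperedge is tested at most once along a path. The overall relative error is less than $\eps$.

There are $I+1$ levels, and each multiplies the amount of work by at most $\exp(\beta^{-1}\polylog(N/\beta))$. This gives the stated running time.
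\qed
\end{proof}

The scheme is not polynomial, and its running time is exponential in $1/\eps$. The factor $1/\eps$ in the exponent comes from Markov's inequality in Lemma~\ref{tail}. We leave open whether it can be replaced by $\polylog(1/\eps)$, as it can for DNF formulas.

\end{document}
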